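\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tr}{tr}

\title{Manifold invariants from all finite solutions of polygon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every set-theoretic solution of a polygon equation over a finite set, together with any cocycle of its polygon cohomology, gives state-sum invariants of closed oriented PL manifolds. No symmetry and no further Pachner relation is assumed. The states color all ordered tuples of vertices of a simplex, with repetitions allowed, and are normalized by a fixed color. For invertible solutions, in particular for all finite bijective solutions of odd polygon equations, we prove that these colorings form a Kan complex without any normalization of the colors. We identify the invariants with higher Dijkgraaf--Witten invariants, so they depend only on the oriented homotopy type.
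\end{abstract}

\maketitle

\section{Introduction}

The polygon equations of Dimakis and M\"uller-Hoissen~\cite{DMH} continue the associative law and the pentagon equation to all orders. The $n$-gon equation encodes one Pachner move in dimension $n-2$, for one ordering of the vertices involved. Mihalache and Mochida~\cite{MM} attached to a set-theoretic solution $T$ a semi-simplicial set $\Col_T$ of colorings and cohomology groups $H^*(T;A)$, and related them to the higher Segal conditions of~\cite{DK}.

Their motivation is topological. Let $K$ be a triangulation of a closed oriented PL $m$-manifold $M$, with ordered vertices, and let $\omega$ be a $\mathbb C^*$-valued $m$-cocycle of $T$. One would like to choose a factor $N_K$ such that
\begin{equation}\label{eq:naive}
N_K\sum_{c\in\Col_T(K)}\ \prod_{\sigma\in K_m}\omega(c|_\sigma)^{\varepsilon(\sigma)}
\end{equation}
is an invariant of $M$. Here $\varepsilon(\sigma)=\pm1$ compares the order of $\sigma$ with the orientation. Two obstacles are recorded in~\cite{MM}; see also~\cite{Dy}. The sum may depend on the vertex order, and the equation provides only one of the Pachner moves. In fact the sum \eqref{eq:naive} depends on the order already for the identity solution of the pentagon equation (Example~\ref{ex:id}), so it has to be modified.

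The obstacles have been overcome in special cases. Groups give the Dijkgraaf--Witten invariants~\cite{DW}. Finite bijective solutions of the pentagon equation lead to Hopf algebras~\cite{BS,COV}, and so to Kuperberg's invariants~\cite{Ku}. In higher orders, Kashaev~\cite{Ka}, Korepanov and Sadykov~\cite{KS}, and Korepanov~\cite{Ko} treated particular linear relations, for which the remaining moves can be checked directly. We know of no earlier result for general solutions with $n\geq6$.

\medskip

This paper removes both obstacles for all finite solutions. We keep the rule $T$ and the cocycle $\omega$, and change the set of simplices that receive colors. A \textbf{symmetric coloring} of $K$ colors every $(n-2)$-tuple of vertices lying in a common simplex, in any order and with repetitions allowed. It must obey $T$ on every $(n-1)$-tuple of this kind. These colorings form a finite set $\Sym_T(K)$, defined without any vertex order. Once an order is chosen, each of them restricts to a $T$-coloring, on which $\omega$ can be evaluated.

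Throughout, $T$ is a solution of the $n$-gon or dual $n$-gon equation over a finite nonempty set $X$, and $j+1$ is its number of arguments. We assume $j\ge1$, which excludes only the (dual) $3$-gon and the $4$-gon equations. An \textbf{idempotent} is an element $e\in X$ with $T(e,\dots,e)=(e,\dots,e)$. Let $\Sym_T^e(K)$ consist of the symmetric colorings that give the color $e$ to all tuples with at most $j$ distinct entries. Write $f_i$ for the number of $i$-simplices of $K$.

\begin{thm}\label{thm:A}
Every finite solution $T$ has an idempotent. Each idempotent $e$ determines a finite group $G_e$, abelian if $j\geq2$, such that for every $m$ and every $\mathbb C^*$-valued $m$-cocycle $\omega$ of $T$ the number
\[
Z^e_\omega(M;T)\coloneqq|G_e|^{-f_{j-1}+f_{j-2}-\cdots\pm f_0}\sum_{c\in\Sym^e_T(K)}\ \prod_{\sigma\in K_m}\omega(c|_\sigma)^{\varepsilon(\sigma)}
\]
is independent of the triangulation, of the vertex order, and of the choice of $\omega$ in its cohomology class. It is the Dijkgraaf--Witten invariant of the Eilenberg--Mac\,Lane space $K(G_e,j)$, twisted by the pullback of $\omega$.
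\end{thm}

For invertible solutions no idempotent needs to be chosen. For odd $n$ we call $T$ \textbf{invertible} if it is bijective. For even $n$, a solution of the $n$-gon equation is invertible if it becomes bijective when its last output is dropped, and a solution of the dual equation is invertible if $x\mapsto(x_1,T(x))$ is bijective. Let $\Sym_T$ be the simplicial set of symmetric colorings of the standard simplices.

\begin{thm}\label{thm:B}
Let $T$ be a finite invertible solution. Then $\Sym_T$ is a Kan complex, with unique fillers for horns of dimension greater than $j$. With the positive rational weights $w$ of \eqref{eq:weight}, the number
\[
Z_\omega(M;T)\coloneqq\sum_{c\in\Sym_T(K)}\ \prod_{\dim\tau<j}w(c|_\tau)\prod_{\sigma\in K_m}\omega(c|_\sigma)^{\varepsilon(\sigma)}
\]
is independent of the triangulation, of the vertex order, and of the choice of $\omega$ in its cohomology class. It is the twisted Dijkgraaf--Witten invariant \eqref{eq:DW} of the space $\Sym_T$, whose homotopy groups are finite and vanish above degree $j$.
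\end{thm}

Both sums are the sum \eqref{eq:naive} with each $T$-coloring counted with a multiplicity that does not depend on $\omega$. The construction is universal: every coloring rule that is natural for all maps of vertex sets, and maps to $\Col_T$, factors through $\Sym_T$ (Remark~\ref{rem:universal}). The theorems also show the limits of the method, since the invariants depend only on the oriented homotopy type of $M$. The Kan property can fail without invertibility (Example~\ref{ex:nonKan}).

The main difficulty is to fill the horns of dimension at most $j$. For this we prove that a finite bijective solution of the $(2k+1)$-gon equation can be solved in $2^k$ different directions (Corollary~\ref{cor:nondeg}). For the pentagon equation this non-degeneracy is due to Colazzo, Okni\'nski and Van Antwerpen~\cite{COV}, and it is the set-theoretic form of the regularity of finite-dimensional multiplicative unitaries~\cite{BS}. Our proof compares two estimates for the trace of an idempotent stochastic matrix.

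Several ingredients have precedents. Degeneracies are produced from semi-simplicial objects by right Kan extension in~\cite{Ha}. Proposition~\ref{prop:high} is close to Walde's description of the higher Segal conditions by cubes~\cite{Wa}, and to the results of Hackney and Lynd on symmetric sets~\cite{HL}. The passage from a finite homotopy type to a state sum follows Quinn~\cite{Q}, Yetter~\cite{Ye}, and Faria Martins and Porter~\cite{FMP}.

\medskip

Section~\ref{sec:sym} defines symmetric colorings and constructs them by Ramsey's theorem. Section~\ref{sec:high} treats horns of dimension greater than $j$. Section~\ref{sec:nondeg} proves non-degeneracy, and Section~\ref{sec:kan} deduces the Kan condition. In Section~\ref{sec:statesum} we evaluate the state sums and finish the proofs of both theorems. Section~\ref{sec:examples} contains examples.

\section{Definition of symmetric colorings}\label{sec:sym}

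\subsection{Notation}

Put $d\coloneqq n-2$ and $[N]\coloneqq\{0<\dots<N\}$. Ordered sets are finite and totally ordered, and $\sigma\tau$ denotes their concatenation. For an ordered set $\rho$, the face $\partial_i\rho$ omits the element in position $i$, counted from $0$. The face is called even or odd according to $i$. The \textbf{input faces} are the odd faces for the $n$-gon equation and the even faces for the dual equation. The other faces are the \textbf{output faces}.

A $T$-coloring of an ordered set $\sigma$ assigns an element of $X$ to each $d$-element subset. On every $(d+1)$-element subset, $T$ must send the colors of the input faces to those of the output faces. We write $Y(\sigma)$ for the set of $T$-colorings, so that $(\Col_T)_N=Y([N])$. An $m$-cocycle of $T$ is a semi-simplicial $m$-cocycle on $\Col_T$, taken to be trivial when $m<n-3$.

A \textbf{pair} in $\sigma$ is a set of two consecutive elements, and the pairs in any list are understood to be disjoint. We use three facts from \cite[Lemma~4.4, Propositions~4.2 and~4.6]{MM}.

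\begin{enumerate}
\item[(C1)] On the subsets of $\sigma$ of any fixed size, the relation ``an odd face of $\rho$ precedes an even face of $\rho$'' generates a strict partial order.
\item[(C2)] The subsets of that size which are never even faces, or never odd faces, have the following forms.
\[
\begin{array}{c|cc}
&\text{never an even face}&\text{never an odd face}\\\hline
\text{odd size}&\text{first element, pairs}&\text{pairs, last element}\\
\text{even size}&\text{first element, pairs, last element}&\text{pairs}
\end{array}
\]
\item[(C3)] Call a $d$-element subset \textbf{initial} if it is never an output face. Every assignment of colors to the initial subsets extends to a unique $T$-coloring.
\end{enumerate}

In each of the four cases an initial subset has exactly $j$ pairs. Split any $d$-element subset $s$ according to the same pattern: a leading element if the pattern has a first element, then $j$ groups of two, then a trailing element if the pattern has a last element. Call $x\notin s$ \textbf{insertable} if $s$ is an output face of $s\cup\{x\}$. By parity, $x$ is insertable exactly when it lies before the leading element, between the two members of a group, or after the trailing element.

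\subsection{Symmetric colorings}

\begin{defi}
Let $V$ be a finite nonempty set. A \textbf{symmetric coloring} of $V$ is a map $c\colon V^d\to X$ such that, for every $(v_0,\dots,v_d)\in V^{d+1}$, the colors $c(v_0,\dots,\hat v_i,\dots,v_d)$ satisfy the relation given by $T$. We denote the set of these maps by $\Sym_T(V)$.

For an idempotent $e$, the subset $\Sym_T^e(V)$ consists of the maps that take the value $e$ on all tuples with at most $j$ distinct entries.
\end{defi}

Both sets are contravariant for all maps of $V$. Taking $V=[N]$ gives simplicial sets $\Sym^e_T\subset\Sym_T$, finite in each degree. For any vertex order on $K$, the sets $\Sym_T(K)$ and $\Sym_T^e(K)$ of the introduction are the sets of simplicial maps from $K$ to $\Sym_T$ and $\Sym^e_T$.

Restriction to increasing tuples gives a semi-simplicial map
\[
\iota\colon\Sym_T\longrightarrow\Col_T .
\]
Hence a class in $H^m(T;\mathbb C^*)$ pulls back to the ordinary cohomology of $\Sym_T$ and of $\Sym_T^e$.

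\begin{rem}\label{rem:universal}
Let $Z$ be a contravariant functor on finite nonempty sets and $\phi\colon Z\to\Col_T$ a semi-simplicial map. For $z\in Z(V)$ and $v\colon[d-1]\to V$, put $c_z(v)\coloneqq\phi(v^*z)\in X$. Then $z\mapsto c_z$ is the unique natural transformation $Z\to\Sym_T$ lifting $\phi$.
\end{rem}

A \textbf{horn} of dimension $N\geq1$ in $\Sym_T$ consists of a set $V$ with $N+1$ elements, an apex $p\in V$, and colorings $c_a\in\Sym_T(V\setminus\{a\})$ for $a\neq p$ that agree on overlaps. A filler is an element of $\Sym_T(V)$ extending all the $c_a$.

A \textbf{word} is an ordered set $W$ whose elements are labeled by $V$. A symmetric coloring of $V$ pulls back to a $T$-coloring of every word. Let $I_a\subset W$ be the set of elements labeled $a$. A word is \textbf{padded} if its first and last elements have label $p$, and among any two consecutive elements at least one has label $p$. Every word is a subword of a padded word.

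\begin{lem}\label{lem:ramsey}
The solution $T$ has an idempotent. Moreover, a horn $(c_a)$ has a filler if every padded word $W$ has a $T$-coloring whose restriction to $W\setminus I_a$ is the pullback of $c_a$, for all $a\ne p$.
\end{lem}

\begin{proof}
Order $V$ arbitrarily. Let $y$ be a $T$-coloring of the word $[R]\times V$, ordered lexicographically and labeled by the second coordinate. To $A=\{r_1<\dots<r_d\}\subset[R]$ attach the map
\[
c_A\colon V^d\to X,\qquad c_A(v_1,\dots,v_d)\coloneqq y(\{(r_1,v_1),\dots,(r_d,v_d)\}).
\]
There are finitely many maps $V^d\to X$. For large $R$, Ramsey's theorem gives $H=\{h_0<\dots<h_d\}$ such that $c_A=c$ is the same for all $d$-element subsets $A\subset H$. The relation for $y$ on $\{(h_0,v_0),\dots,(h_d,v_d)\}$ is the relation for $c$ on $(v_0,\dots,v_d)$. Thus $c\in\Sym_T(V)$.

If $V$ is a point and $y$ is any coloring, the value of $c$ is an idempotent. For a horn, take $y$ to be the restriction of the given coloring of a padded word containing $[R]\times V$. Then $c$ extends every $c_a$.
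\end{proof}

\section{Horns of high dimension}\label{sec:high}

This section does not use invertibility.

\begin{prop}\label{prop:high}
Every horn of dimension $N>j$ in $\Sym_T$ has a unique filler.
\end{prop}

\begin{proof}
Let $W$ be a padded word. Let $P$ be the collection of subsets of $W$ that miss $I_a$ for some $a\ne p$. The horn assigns a color $c(s)$ to each $d$-element set $s\in P$, and these colors obey $T$ on each $(d+1)$-element set in $P$. There are $N>j$ labels other than $p$, so $P$ contains every set having at most $j$ elements not labeled $p$. In particular $P$ contains all initial subsets.

By (C3) there is a unique $y\in Y(W)$ agreeing with $c$ on the initial subsets. Every tuple occurs in a padded word, so there is at most one filler. For existence, by Lemma~\ref{lem:ramsey}, it suffices to show that $y(s)=c(s)$ for all $d$-element sets $s\in P$. We use induction along the order (C1), directed from inputs to outputs.

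Suppose that $s$ is not initial and misses $I_a$. We claim that $\rho=s\cup\{x\}$ lies in $P$ for some insertable $x$. This is clear if some insertable element has a label other than $a$.

Otherwise all insertable elements have label $a$. Then the leading and trailing elements of $s$, when present, are the ends of $W$ and have label $p$. Each of the $j$ groups of $s$ is either a pair, or consists of two elements labeled $p$ enclosing a single element labeled $a$. So for any insertable $x$ the set $\rho$ has at most $j$ elements not labeled $p$, and the claim follows.

The input faces of $\rho$ lie in $P$ and precede $s$, so $y$ and $c$ agree on them. Both obey $T$ on $\rho$, hence $y(s)=c(s)$.
\end{proof}

\begin{lem}\label{lem:minimal}
Let $B$ be a Kan complex with unique fillers for horns of dimension greater than $j$. Then $\pi_i(B)=0$ for $i>j$, and simplices of dimension $i\geq j$ that are homotopic relative to the boundary are equal.
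\end{lem}

\begin{proof}
For $i>j$, an $i$-simplex with constant boundary fills the same horn as the constant simplex. A homotopy from $x$ to $x'$ is an $(i+1)$-simplex $z$ with $d_{i+1}z=x'$, whose other faces are those of the degenerate simplex $s_ix$. For $i\geq j$, uniqueness gives $z=s_ix$, so $x'=x$.
\end{proof}

\begin{cor}\label{cor:based}
For every idempotent $e$, the simplicial set $\Sym^e_T$ is a Kan complex of type $K(G_e,j)$, with unique fillers above dimension $j$. The group $G_e$ has underlying set $\Sym_T^e([j])$.
\end{cor}

\begin{proof}
In each degree below $j$ the only simplex is the constant one. So horns of dimension at most $j$ have constant fillers. A horn of dimension greater than $j$ has a unique filler in $\Sym_T$. This filler belongs to $\Sym^e_T$, because a tuple with at most $j$ distinct entries lies in one of the given faces. Now apply Lemma~\ref{lem:minimal}.
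\end{proof}

\section{Non-degeneracy of bijective solutions}\label{sec:nondeg}

We shall lower the order of a bijective solution by fixing the colors of some faces. The result is a solution depending on parameters, so we work with such objects from the start.

\subsection{Families of solutions}

For an ordered set $\sigma$, let $L_j(\sigma)$ be the collection of subsets made of the first element and $j$ pairs. Let $U_j(\sigma)$ be the collection of subsets made of $j$ pairs and the last element. Both are empty if $|\sigma|\le2j$. Otherwise both have $\binom{|\sigma|-1-j}{j}$ members. When $|\sigma|=2j+2$, they consist of the odd and of the even faces, respectively.

\begin{defi}\label{def:family}
Let $E$ and $D$ be contravariant functors from ordered sets and order-preserving injections to finite nonempty sets. Suppose given a natural map $E\to D$ and a map $E([2j])\to X$. The latter assigns a color $y(s)$ to each $y\in E(\sigma)$ and each $(2j+1)$-element subset $s\subset\sigma$. For $b\in D(\sigma)$ and $\sigma'\subset\sigma$, write $E_b(\sigma')$ for the fiber over the restriction of $b$. We call $b$ the \textbf{base}.

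These data form a \textbf{family of degree} $j\geq0$ if the following hold.
\begin{enumerate}
\item[(F1)] Each restriction map of $D$ has fibers of equal size.
\item[(F2)] The colors give bijections $E_b(\sigma)\to X^{L_j(\sigma)}$.
\item[(F3)] The colors give bijections $E_b(\sigma)\to X^{U_j(\sigma)}$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:local}
If one of (F2) and (F3) holds for all $\sigma$, and the other holds when $|\sigma|=2j+2$, then both hold for all $\sigma$.
\end{lem}

\begin{proof}
Assume (F2) for all $\sigma$. By (C2), a subset outside $U_j(\sigma)$ is an odd face of some $\rho$, and its color is determined by $b$ and the colors of the even faces of $\rho$. By downward induction along (C1), the colors on $U_j(\sigma)$ determine all colors. So the map in (F3) is injective, and it is bijective by counting. The other case is the same with the order reversed.
\end{proof}

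In particular, if $T$ is a bijective solution of the (dual) $(2j+3)$-gon equation, then $Y$ is a family of degree $j$ with $D$ a point.

\begin{lem}\label{lem:uniform}
In a family of degree $j\geq1$, each restriction map $E_b(\sigma)\to E_b(\sigma\setminus\{v\})$ has fibers of equal size.
\end{lem}

\begin{proof}
We may assume $|\sigma|\geq2j+2$, since otherwise the target is a point. Reorder $\sigma\setminus\{v\}$ cyclically, starting just after $v$. In this new order let $C$ consist of the subsets made of the first element, $j-1$ pairs and the last element. Then
\[
|C|=\binom{|\sigma|-2-j}{j-1}=|L_j(\sigma)|-|L_j(\sigma\setminus\{v\})|.
\]

By (C2), a $2j$-element subset $f\notin C$ is an even face of some $g\subset\sigma\setminus\{v\}$, in the new order. Let $\rho=g\cup\{v\}$, in the original order. As $|\rho|$ is even, the set $g$ and the sets $f'\cup\{v\}$, for $f'$ an odd face of $g$, are exactly the faces of $\rho$ of one parity. Their colors and $b$ determine $y|_\rho$, and hence $y(f\cup\{v\})$.

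By induction along (C1), $y$ is determined by its restriction to $\sigma\setminus\{v\}$ and the colors $y(f\cup\{v\})$ with $f\in C$. So each fiber has at most $|X|^{|C|}$ elements. By (F2) this number is also the average size of a fiber.
\end{proof}

For $j\ge1$, elements $a<a'$, and an ordered set $\tau$ placed after them, we have
\begin{align}
L_j(aa'\tau)&=L_j(a\tau)\sqcup\{aa'f\mid f\in L_{j-1}(\tau)\},\label{eq:L}\\
U_j(aa'\tau)&=U_j(a'\tau)\sqcup\{aa'f\mid f\in U_{j-1}(\tau)\}.\label{eq:U}
\end{align}

\begin{lem}\label{lem:markov}
Let $j\geq1$, and let $y$ be uniformly distributed in $E_b(aa'a''\tau)$. Then $y|_{aa'\tau}$ and $y|_{a'a''\tau}$ are conditionally independent given $y|_{a'\tau}$.
\end{lem}

\begin{proof}
By \eqref{eq:U}, $y|_{aa'\tau}$ is determined by $y|_{a'\tau}$ and the colors of the sets $aa'f$ with $f\in U_{j-1}(\tau)$. These sets belong to $U_j(aa'a''\tau)\setminus U_j(a'a''\tau)$. By (F3), their colors are independent of $y|_{a'a''\tau}$.
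\end{proof}

\subsection{Exchanging an input and an output}

\begin{prop}\label{prop:nondeg}
Consider a family of degree $j\geq1$. Let $\rho=[2j+1]$ and $b\in D(\rho)$, and put $c_i(y)\coloneqq y(\partial_i\rho)$. Then both maps
\[
(c_0,c_3,c_5,\dots,c_{2j+1}),\ (c_1,c_2,c_4,\dots,c_{2j})\colon E_b(\rho)\longrightarrow X^{j+1}
\]
are bijective.
\end{prop}

\begin{proof}
Let $y\in E(\rho)$. Keep its base and its \textbf{parameters} $c_3,c_5,\dots,c_{2j+1}$ fixed, and let $c_1$ vary. By (F2), $c_0$ becomes a function $\theta_y\colon X\to X$ of $c_1$. Call $y$ \textbf{good} if $\theta_y$ is bijective, and \textbf{bad} otherwise. The first assertion says that every $y$ is good.

\smallskip
\emph{Step 1: a composition law.} Let $\sigma=[2j+2]$ and $y\in E(\sigma)$. Put $y_i\coloneqq y|_{\partial_i\sigma}$, and for $i<l$ let $x_{il}$ be the color of $\sigma\setminus\{i,l\}$. The colors on $L_j(\sigma)$ are the $x_{il}$ with $i$ odd and $l$ even. Vary $x_{12}$, keeping the base and the other colors on $L_j(\sigma)$ fixed.

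For even $l\geq4$, the odd faces of $y_l$ have the colors $x_{il}$ with $i<l$ odd, and $x_{ll'}$ with $l'>l$ even. The latter are also colors of $y_{l'}$. By downward induction on $l$, none of these $y_l$ changes. The parameters of $y_0,y_1,y_2$ are colors $x_{il}$ with $l\geq4$ even, so they do not change either. Now $\theta_{y_2}$ sends $x_{12}$ to $x_{02}$, $\theta_{y_0}$ sends $x_{02}$ to $x_{01}$, and $\theta_{y_1}$ sends $x_{12}$ to $x_{01}$. Therefore
\[
\theta_{y_1}=\theta_{y_0}\circ\theta_{y_2}.
\]

Thus $y_1$ is good if and only if both $y_0$ and $y_2$ are good. For uniform $y\in E(\sigma)$, each $y_i$ is uniform by (F1) and Lemma~\ref{lem:uniform}, so the three events have the same probability. Hence, for every $y$, the restrictions $y_0,y_1,y_2$ are all good or all bad.

\smallskip
\emph{Step 2: goodness depends only on the base.} Fix $b\in D(\sigma)$ and take $y$ uniform in $E_b(\sigma)$. By (F2), the parameters of $y_0$ are uniform and independent of $x_{02}$. By Lemma~\ref{lem:markov}, they are then independent of $y_2$. So every combination of parameters for $y_0$ and $y_2$ occurs. By Step~1, goodness of $y_2$ does not depend on its parameters. Since $D(\sigma)\to D(\partial_2\sigma)$ is surjective, we may speak of good and bad elements of $D(\rho)$.

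Step~1 has a further consequence. Let $b\in D(Zt)$ with $|t|=2j$. Then goodness of $b|_{aa't}$ is the same for all $a<a'$ in $Z$, because it is the same for the three two-element subsets of any triple.

\smallskip
\emph{Step 3: a lower bound.} Suppose that a proportion $\delta>0$ of $D(\rho)$ is bad. Let $\tau=\{1<\dots<\ell\}$ with $\ell$ large, and let $\mathcal T$ be the collection of unions of $j$ pairs in $\tau$. Put
\[
q\coloneqq|\mathcal T|=\binom{\ell-j}{j},\qquad r\coloneqq|L_{j-1}(\tau)|=\binom{\ell-j}{j-1}.
\]
Let $Z$ be a large ordered set placed before $\tau$. By (F1) and averaging, there is $b\in D(Z\tau)$ for which at least $\delta q$ of the sets $t\in\mathcal T$ are bad, meaning that $b|_{aa't}$ is bad for all $a<a'$ in $Z$.

For $a\in Z$, identify $E_b(a\tau)$ with $X^{\mathcal T}$ by (F2). For $a<a'$, let $P_{aa'}$ be the transition matrix from $y|_{a\tau}$ to $y|_{a'\tau}$, where $y$ is uniform in $E_b(aa'\tau)$. By \eqref{eq:L} and \eqref{eq:U}, this matrix is doubly stochastic and its entries are multiples of $|X|^{-r}$. By Lemmas~\ref{lem:uniform} and~\ref{lem:markov},
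\[
P_{aa''}=P_{aa'}P_{a'a''}\qquad(a<a'<a'').
\]

The number of possible matrices is bounded independently of $Z$. For $Z$ large enough, Ramsey's theorem gives $a<a'<a''$ for which these three matrices are equal to one matrix $P$. Then $P^2=P$. A doubly stochastic matrix is a contraction for the Euclidean norm, and an idempotent contraction is an orthogonal projection. Hence
\[
\tr P=\sum_{x,x'}P(x,x')^2\geq|X|^{-r}\sum_{x,x'}P(x,x')=|X|^{q-r}.
\]
Let $\nu$ be the number of $y\in E_b(aa'\tau)$ with $y(at)=y(a't)$ for all $t\in\mathcal T$. We have shown that
\begin{equation}\label{eq:lower}
\nu=|X|^r\tr P\geq|X|^q .
\end{equation}

\smallskip
\emph{Step 4: an upper bound.} By \eqref{eq:L}, an element $y\in E_b(aa'\tau)$ is specified by the $r$ colors $y(aa'f)$ with $f\in L_{j-1}(\tau)$, together with the colors $y(at)$ for $t\in\mathcal T$. Choose the former first. Then choose the latter in increasing order of the sum of the elements of $t$.

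We claim that the parameters of $y|_{aa't}$ are determined before $y(at)$ is chosen. They are the colors $y(aa'f)$, where $f$ is obtained from $t$ by deleting the second element $i+1$ of one of its pairs. Let $\{h,\dots,i\}$ be the longest interval in $t$ ending at $i$. It has odd length. If $h=1$, then $f\in L_{j-1}(\tau)$. Otherwise $t'\coloneqq f\cup\{h-1\}$ belongs to $\mathcal T$ and has smaller sum. By induction $y|_{aa't'}$ is already determined, and so is $y(aa'f)$. This proves the claim.

The condition $y(at)=y(a't)$ says that $y(at)$ is a fixed point of a map $\theta$ that is already known. If $t$ is bad, this map is not bijective and has at most $|X|-1$ fixed points. Thus
\[
\nu\leq|X|^{r+q}\bigl(1-|X|^{-1}\bigr)^{\delta q}.
\]
Since $r/q\to0$ as $\ell\to\infty$, this contradicts \eqref{eq:lower}. So every $y$ is good.

\smallskip
\emph{Step 5: the second map.} Take $c_2,c_4,\dots,c_{2j}$ as parameters, and let $\theta'_y$ express $c_1$ as a function of $c_0$, using (F3). The proof above applies with the following changes.

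In Step~1 use the colors on $U_j(\sigma)$, namely the $x_{il}$ with $i$ even and $l$ odd, and vary $x_{01}$. The $y_l$ with $l\geq3$ odd do not change, and we obtain $\theta'_{y_1}=\theta'_{y_2}\circ\theta'_{y_0}$. In Step~2 exchange $y_0$ and $y_2$. Step~3 is unchanged.

In Step~4 use \eqref{eq:U}. Choose first the colors $y(aa'f)$ with $f\in U_{j-1}(\tau)$, and then the $y(a't)$ in decreasing order of the sum. A parameter now comes from deleting the first element $i$ of a pair of $t$. If $\{i+1,\dots,h\}$ is the longest interval in $t$ starting at $i+1$, then either $h=\ell$ and $f\in U_{j-1}(\tau)$, or $f\cup\{h+1\}\in\mathcal T$ has larger sum. The same upper bound follows.
\end{proof}

\subsection{Derived families}

Consider a family of degree $j\geq1$. Let $x_0<x_1$ be two new elements, let $u$ be one of them, and let $v$ be the other. Define
\[
E^u(\sigma)\coloneqq E(x_0x_1\sigma),\qquad
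D^u(\sigma)\coloneqq\{(b,y')\mid b\in D(x_0x_1\sigma),\ y'\in E_b(v\sigma)\}.
\]
The map $E^u\to D^u$ records the base and the restriction that omits $u$. The new color of a $(2j-1)$-element set $s$ is the old color of $x_0x_1s$.

\begin{prop}\label{prop:derived}
For both choices of $u$, these data form a family of degree $j-1$.
\end{prop}

\begin{proof}
Condition (F1) follows from (F1) for $D$ and Lemma~\ref{lem:uniform}.

For $u=x_1$, equation \eqref{eq:L} gives (F2). When $|\sigma|=2j$, the new base records $c_1$, and the even faces of $\sigma$ have the colors $c_2,c_4,\dots,c_{2j}$. So (F3) holds in this size by the second bijection of Proposition~\ref{prop:nondeg}.

For $u=x_0$, equation \eqref{eq:U} gives (F3), and the first bijection gives (F2) when $|\sigma|=2j$. In both cases Lemma~\ref{lem:local} completes the proof.
\end{proof}

\begin{cor}\label{cor:nondeg}
Let $T$ be a finite bijective solution of the $(2k+1)$-gon equation. Choose one face of $[2k-1]$ from each of the $k$ sets $\{\partial_{2i},\partial_{2i+1}\}$. Then any colors on the chosen faces extend to a unique $T$-coloring of $[2k-1]$.
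\end{cor}

\begin{proof}
We prove the statement for every family of degree $k-1$ and every base. In degree $0$ it is (F2) or (F3). Otherwise, fix the color of the chosen face among $\partial_0$ and $\partial_1$, and apply induction to the corresponding derived family.
\end{proof}

\section{The Kan condition}\label{sec:kan}

\begin{prop}\label{prop:extend}
Consider a family of any degree, an ordered set $\sigma$, and $b\in D(\sigma)$. Let $I_1,\dots,I_s$ be disjoint subsets of $\sigma$. Assume that their union $I$ contains neither the last element of $\sigma$ nor two consecutive elements. Then any elements $y_a\in E_b(\sigma\setminus I_a)$ that agree on overlaps are the restrictions of some $y\in E_b(\sigma)$.
\end{prop}

\begin{proof}
We use induction on $|\sigma|$, for all families at once. If $s=0$ or $|\sigma|\leq1$, the statement is trivial. In degree $0$, condition (F3) identifies $E_b(\sigma)$ and all the $E_b(\sigma\setminus I_a)$ with $X$, through the color of the last element. The $y_a$ have the same color there, so $y$ exists.

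Suppose now that the degree is positive, and write $\sigma=x_0x_1\sigma'$. At most one of $x_0,x_1$ lies in $I$. Let $u$ be that element if there is one, and let $u=x_0$ otherwise. The sets $I_a\setminus\{u\}$ satisfy the hypothesis in $\sigma\setminus\{u\}$. By induction there is $y'\in E_b(\sigma\setminus\{u\})$ agreeing with every $y_a$ on their common domain. Thus $(b,y')\in D^u(\sigma')$.

If $u\notin I_a$, then $\sigma\setminus I_a$ contains both $x_0$ and $x_1$. So $y_a$ is an element of $E^u(\sigma'\setminus I_a)$ over the base $(b,y')$. By Proposition~\ref{prop:derived} and induction, these elements extend to some $y\in E^u(\sigma')=E(\sigma)$ over $(b,y')$. If $u\in I_a$, then $y_a$ is a restriction of $y'$, and hence also of $y$.
\end{proof}

\begin{thm}\label{thm:kan}
If $T$ is finite and invertible, then $\Sym_T$ is a Kan complex.
\end{thm}

\begin{proof}
Take a horn $(c_a)$ with apex $p$ and a padded word $W$. The sets $I_a$ with $a\neq p$ satisfy the hypothesis of Proposition~\ref{prop:extend}. Let $y_a\in Y(W\setminus I_a)$ be the pullback of $c_a$. By Lemma~\ref{lem:ramsey}, it suffices to extend the $y_a$ to $W$.

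If $n$ is odd, then $Y$ is a family of degree $j$, and Proposition~\ref{prop:extend} applies.

Suppose that $T$ solves the $n$-gon equation with $n$ even. Put $E(\sigma)\coloneqq Y(\sigma\infty)$, where $\infty$ is a new last element, and give $s\subset\sigma$ the color of $s\infty$. Let $D$ be a point. Then (C3) is (F2), and invertibility is (F3) for $|\sigma|=2j+2$. So $E$ is a family by Lemma~\ref{lem:local}. Label $\infty$ by $p$, and apply Proposition~\ref{prop:extend} to the pullbacks of the $c_a$ to $(W\setminus I_a)\infty$.

Finally, suppose that $T$ solves the dual $n$-gon equation with $n$ even. The map $\widetilde T(x)\coloneqq(x_1,T(x))$ solves the $(n+1)$-gon equation \cite[Corollary~4.2]{MM2}, and it is bijective by assumption. Its colorings therefore form a family $\widetilde Y$. Let $o$ be a new first element. The rule $y\mapsto(s\mapsto y(os))$ gives a natural map $\widetilde Y(o\sigma)\to Y(\sigma)$. It is bijective by (C3), since it matches the initial subsets. Apply Proposition~\ref{prop:extend} to $\widetilde Y$ and $oW$.
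\end{proof}

\begin{rem}
For $j=1$ invertibility is not needed, because horns of dimension one have degenerate fillers and Proposition~\ref{prop:high} covers the rest. So the conclusions of Theorem~\ref{thm:B} hold for all finite solutions of the dual $4$-gon, (dual) $5$-gon and $6$-gon equations.
\end{rem}

\section{State sums}\label{sec:statesum}

Let $B$ be a Kan complex that is finite in each degree and has unique fillers above dimension $j$. For an $i$-simplex $x$, let $h(x)$ be the number of $i$-simplices homotopic to $x$ relative to the boundary. Set
\begin{equation}\label{eq:weight}
w(x)\coloneqq\frac1{h(x)}\prod_{t\geq1}|\pi_{i+t}(B,x)|^{(-1)^t},
\end{equation}
where the base point is any vertex of $x$. By Lemma~\ref{lem:minimal}, the product is finite and $w(x)=1$ for $i\geq j$.

Call a Kan complex $F$ \textbf{$\pi$-finite} if it has finitely many components, each with finite homotopy groups of which only finitely many are nontrivial. For $\Phi\colon\pi_0F\to\mathbb C$ put
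\[
\int_F\Phi\coloneqq\sum_{[f]\in\pi_0F}\Phi(f)\prod_{t\geq1}|\pi_t(F,f)|^{(-1)^t}.
\]
For a fibration $F\to F'$ of such complexes, the long exact homotopy sequence gives
\begin{equation}\label{eq:fubini}
\int_F\Phi=\int_{F'}\Bigl(f'\mapsto\int_{F_{f'}}\Phi\Bigr),
\end{equation}
where $F_{f'}$ is the fiber. The next lemma is a form of the standard counting argument of~\cite{Q,FMP}.

\begin{lem}\label{lem:count}
Let $K$ be a finite simplicial complex with ordered vertices. Then the mapping complex $\Map(K,B)$ is $\pi$-finite, and for every function $\Phi$ on its components,
\[
\sum_{c\colon K\to B}\Phi(c)\prod_{\tau\in K}w(c|_\tau)=\int_{\Map(K,B)}\Phi,
\]
where $c$ runs over the simplicial maps.
\end{lem}

\begin{proof}
We use induction on the number of simplices, starting from the empty complex. Write $K=K'\cup\{\tau\}$ with $\tau$ a maximal simplex, of dimension $i$. The restriction $\Map(K,B)\to\Map(K',B)$ is a Kan fibration.

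The vertices of the fiber over $c'$ are the $i$-simplices $x$ with boundary $c'|_{\partial\tau}$. The component of $x$ has $h(x)$ vertices, and its $t$-th homotopy group is $\pi_{i+t}(B,x)$. So the fiber is $\pi$-finite, and the integral of $\Phi$ over it is $\sum_xw(x)\Phi(c'\cup x)$. This number depends only on the component of $c'$. Apply the induction hypothesis to this function of $c'$, and then use \eqref{eq:fubini}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Idempotents exist by Lemma~\ref{lem:ramsey}. Take $B=\Sym^e_T$ for Theorem~\ref{thm:A}, and $B=\Sym_T$ for Theorem~\ref{thm:B}. The assumptions on $B$ hold by Corollary~\ref{cor:based} in the first case, and by Proposition~\ref{prop:high} and Theorem~\ref{thm:kan} in the second.

The chain $\sum_\sigma\varepsilon(\sigma)\sigma$ is a fundamental cycle of $M$. Hence, for $c\colon K\to B$,
\[
\prod_{\sigma\in K_m}\omega(c|_\sigma)^{\varepsilon(\sigma)}=\langle c^*\iota^*[\omega],[M]\rangle,
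\]
which depends only on the homotopy class of $c$. As $B$ is a Kan complex, $\Map(K,B)$ models the space of continuous maps from $M$ to $|B|$. By Lemma~\ref{lem:count}, the weighted state sum equals
\begin{equation}\label{eq:DW}
\sum_{[f]\in[M,|B|]}\langle f^*\iota^*[\omega],[M]\rangle\prod_{t\geq1}\bigl|\pi_t(\Map(M,|B|),f)\bigr|^{(-1)^t}.
\end{equation}
This expression involves neither $K$ nor the vertex order, and it involves $\omega$ only through its class. Theorem~\ref{thm:B} follows.

For $B=\Sym_T^e$, there is a single simplex $x$ in each degree $i<j$, and $w(x)=|G_e|^{(-1)^{j-i}}$. The product of the weights is therefore the normalizing factor in Theorem~\ref{thm:A}.
\end{proof}

\begin{cor}
The numbers $Z^e_\omega(M;T)$ and $Z_\omega(M;T)$ are invariant under orientation-preserving homotopy equivalences. For $j\geq2$,
\[
Z^e_\omega(M;T)=\prod_{t=1}^{j}|H^{j-t}(M;G_e)|^{(-1)^t}\sum_{\alpha\in H^j(M;G_e)}\langle\alpha^*\iota^*[\omega],[M]\rangle .
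\]
\end{cor}

\begin{proof}
Both statements follow from \eqref{eq:DW}, because $\pi_t\Map(M,K(G_e,j))=H^{j-t}(M;G_e)$ for abelian $G_e$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{ex}[The unmodified sum]\label{ex:id}
Let $T$ be the identity solution of the pentagon equation. Its relations are $c(0,2,3)=c(1,2,3)$ and $c(0,1,2)=c(0,1,3)$. On a $3$-manifold, a $T$-coloring chooses one color for each vertex $v$ and each circle in the link of $v$ separating its earlier neighbors from its later ones.

Let $K$ be the boundary of the cross-polytope with vertices $\pm1,\dots,\pm4$. The order $1,-1,2,-2,3,-3,4,-4$ gives $|X|^8$ colorings, while $1,2,3,4,-1,-2,-3,-4$ gives $|X|^6$. So for $|X|>1$ no nonzero factor $N_K$ depending only on $K$ makes \eqref{eq:naive} invariant. In contrast, a symmetric coloring is an arbitrary function of the middle vertex. Thus $\Sym_T$ is contractible and $Z_\omega(M;T)=1$.
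\end{ex}

\begin{ex}[Semigroups]
A solution of the dual $4$-gon equation is a semigroup, and $G_e$ is its maximal subgroup at $e$. For a group, every $T$-coloring extends to exactly one symmetric coloring. Both theorems then give the state sum of Dijkgraaf and Witten~\cite{DW}.
\end{ex}

\begin{ex}[Abelian groups]\label{ex:abelian}
Let $A$ be a finite abelian group. The map
\[
S(x_1,\dots,x_k)\coloneqq(x_1+x_2,\,x_2+x_3,\,\dots,\,x_{k-1}+x_k)
\]
is an invertible solution of the dual $2k$-gon equation, with $j=k-1$; see \cite[Example~3.2]{MM}. Group the $2j$ arguments of a coloring in twos. The relations say that the coloring is additive in each group, in the sense that $c(\dots|uw|\dots)=c(\dots|uv|\dots)+c(\dots|vw|\dots)$. Hence
\[
\Sym_S(V)=\operatorname{Hom}\bigl((\widetilde{\mathbb Z}V)^{\otimes j},A\bigr),
\]
where $\widetilde{\mathbb Z}V\subset\mathbb ZV$ is the subgroup of elements with sum zero. By the Eilenberg--Zilber theorem, $\Sym_S\simeq K(A,j)$.

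The solution $(x_1,S(x))$ of the $(2k+1)$-gon equation has the same symmetric colorings, since its first relation says that colors do not depend on the first entry. So every space $K(A,j)$ arises from a bijective solution.
\end{ex}

\begin{ex}[A twisted invariant of $4$-manifolds]
Take $k=3$ in Example~\ref{ex:abelian}, first with $A=\mathbb Z$. Expanding the coboundary shows that
\[
\beta(c)\coloneqq c(01|23)\,c(12|34)
\]
is an integral $4$-cocycle; this is the $(3,3)$ relation of~\cite{Ka}. Its pullback to $K(\mathbb Z,2)$ is a multiple of $u^2$, where $u$ is the fundamental class.

Evaluate it on the shuffle product of two copies of the $2$-simplex generating $\pi_2$. Only the two alternating shuffles contribute, and each contributes $-1$, whereas $u^2$ takes the value $2$. So the pullback is $-u^2$.

Now let $A=\mathbb Z/N$ and $\omega=\exp(2\pi i\beta/N)$. The map $H_4(K(\mathbb Z,2))\to H_4(K(\mathbb Z/N,2))$ is onto~\cite{EM}, so the pullback of $\omega$ is $\exp(-2\pi iu^2/N)$. We obtain
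\[
Z_\omega(M;S)=\frac{|H^0(M;\mathbb Z/N)|}{|H^1(M;\mathbb Z/N)|}\sum_{\alpha\in H^2(M;\mathbb Z/N)}\exp\Bigl(-\frac{2\pi i}{N}\langle\alpha^2,[M]\rangle\Bigr).
\]
For $S^4$, $S^2\times S^2$ and $\mathbb{CP}^2$ these are the normalized values found by Kashaev~\cite{Ka}, up to the factor $N^{\chi(M)/2}$ and the choice of orientation.
\end{ex}

\begin{ex}[Failure of the Kan condition]\label{ex:nonKan}
On $X=\{e,f,g\}$ define two products by
\[
xy=x\ \text{ except that }\ ge=gf=e,\qquad x\circ y=x\ \text{ except that }\ f\circ e=f\circ g=e.
\]
Both are associative, and $(x\circ y)(z\circ w)=(xz)\circ(yw)$. These three laws say that $S(x,y,z)\coloneqq(y\circ x,\,zy)$ solves the dual hexagon equation. A symmetric coloring $c(v_0v_1|v_2v_3)$ is a function that is multiplicative for $\circ$ in its first two arguments, and for the other product in its last two.

Color $\{p,a\}$ by $g$ when $v_0=a$, and by $e$ otherwise. Color $\{p,b\}$ by $f$ when $v_2=b$, and by $e$ otherwise. This is a horn of dimension $2$. Suppose that $c$ is a filler.

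A product $xy$ equals $g$ only if $x=y=g$. From $g=c(aa|pp)=c(aa|pb)\,c(aa|bp)$ and $c(aa|bp)=c(aa|bb)\,c(aa|bp)$ we get $c(aa|bb)=g$. The same argument for $\circ$, starting from $c(pp|bb)=f$, gives $c(aa|bb)=f$. So there is no filler. Theorem~\ref{thm:A} still applies to this solution.
\end{ex}

\begin{rem}
For invertible $T$, Lemma~\ref{lem:minimal} gives $\pi_j(\Sym_T,e)=G_e$, so $\Sym^e_T$ is the $(j-1)$-connected cover of $\Sym_T$ at $e$. We do not prove that the lower homotopy groups of $\Sym_T$ vanish. If they do, the invariants of Theorems~\ref{thm:A} and~\ref{thm:B} coincide. It would also be interesting to find a version of symmetric colorings for linear solutions that do not come from sets.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BS} S.~Baaj and G.~Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 425--488.

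\bibitem{COV} I.~Colazzo, J.~Okni\'nski and A.~Van Antwerpen, \emph{Bijective solutions to the pentagon equation}, arXiv:2405.20406.

\bibitem{DW} R.~Dijkgraaf and E.~Witten, \emph{Topological gauge theories and group cohomology}, Comm. Math. Phys. \textbf{129} (1990), 393--429.

\bibitem{DMH} A.~Dimakis and F.~M\"uller-Hoissen, \emph{Simplex and polygon equations}, SIGMA \textbf{11} (2015), 042.

\bibitem{Dy} T.~Dyckerhoff, \emph{Cyclic polytopes, orientals, and correspondences: some aspects of higher Segal spaces}, Contemp. Math. \textbf{838} (2026), 131--158.

\bibitem{DK} T.~Dyckerhoff and M.~Kapranov, \emph{Higher Segal spaces}, Lecture Notes in Math. 2244, Springer, 2019.

\bibitem{EM} S.~Eilenberg and S.~Mac\,Lane, \emph{On the groups $H(\Pi,n)$, II}, Ann. of Math. \textbf{60} (1954), 49--139.

\bibitem{FMP} J.~Faria Martins and T.~Porter, \emph{A categorification of Quinn's finite total homotopy TQFT with application to TQFTs and once-extended TQFTs derived from strict omega-groupoids}, arXiv:2301.02491.

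\bibitem{HL} P.~Hackney and J.~Lynd, \emph{Higher Segal spaces and partial groups}, arXiv:2507.05437.

\bibitem{Ha} Y.~Harpaz, \emph{Quasi-unital $\infty$-categories}, arXiv:1210.0212.

\bibitem{Ka} R.~Kashaev, \emph{A simple model of 4d-TQFT}, arXiv:1405.5763.

\bibitem{Ko} I.~G.~Korepanov, \emph{Odd-gon relations and their cohomology}, Partial Differ. Equ. Appl. Math. \textbf{11} (2024), 100856.

\bibitem{KS} I.~G.~Korepanov and N.~M.~Sadykov, \emph{Hexagon cohomologies and polynomial TQFT actions}, arXiv:1707.02847.

\bibitem{Ku} G.~Kuperberg, \emph{Involutory Hopf algebras and $3$-manifold invariants}, Internat. J. Math. \textbf{2} (1991), 41--66.

\bibitem{MM} S.~M.~Mihalache and T.~Mochida, \emph{Cohomology for solutions of polygon equations}, arXiv:2608.17263.

\bibitem{MM2} S.~M.~Mihalache and T.~Mochida, \emph{Constructing solutions of simplex equations from polygon equations}, SIGMA \textbf{22} (2026), 082; arXiv:2510.12905.

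\bibitem{Q} F.~Quinn, \emph{Lectures on axiomatic topological quantum field theory}, in: Geometry and quantum field theory, IAS/Park City Math. Ser. 1, Amer. Math. Soc., 1995, 323--453.

\bibitem{Wa} T.~Walde, \emph{Higher Segal spaces via higher excision}, Proc. Lond. Math. Soc. \textbf{121} (2020).

\bibitem{Ye} D.~N.~Yetter, \emph{TQFT's from homotopy $2$-types}, J. Knot Theory Ramifications \textbf{2} (1993), 113--123.

\end{thebibliography}

\end{document}
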